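\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\S{{\mathcal S}}
\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Staircase tableaux and the spectrum]{Staircase tableaux and the spectrum of the open multi-species exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Staircase tableaux describe the steady state of the exclusion process with open boundaries, that is, one eigenvector of its generator. We show that their partition functions are the coordinates of one solution of an explicit system of linear and quadratic equations, whose solutions give the whole spectrum with multiplicities. This holds with five parameters, any number of species, and one variable counting the current of each species. As a consequence, every joint cumulant of the currents is a finite sum over trees weighted by staircase tableaux.
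\end{abstract}

\maketitle

\section*{Introduction}

In the {\em partially asymmetric simple exclusion process} (PASEP), particles hop on a segment of $N$ sites, and enter or leave it at both ends. Its steady state was computed by the Matrix Ansatz \cite{DEHP}, and is a generating function of staircase tableaux \cite{CW1}. These tableaux carry a tree structure \cite{ABD}, and they have a rhombic extension for two species \cite{CMW}. All of this concerns the eigenvalue $0$ of the generator. The other eigenvalues govern the relaxation, and the top eigenvalue of a deformed generator governs the fluctuations of the current. For one species, these quantities have been studied by the Bethe Ansatz and related methods \cite{dGE,GLMV,LP}, and separation of variables gives a complete spectrum when the chain has generic inhomogeneities \cite{FKN}. For two species, Bethe equations were obtained in \cite{ZWG}, where their completeness was tested numerically. For more species, we know of no complete description of the spectrum, and of no formula for the joint statistics of the currents.

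We give such a description here, for the homogeneous chain and for any number of species. The eigenvalues are the values of an explicit linear form on the solutions of an explicit algebraic system. The solution that belongs to the eigenvalue $0$ is given by rhombic staircase tableaux.

The proof uses the link between the process and Koornwinder polynomials \cite{Ca,CGGW}. The idea of reaching the current through a limit of these polynomials is due to Finn and Vanicat \cite{FV}, who conjectured such a relation for one species. Our equations are also related to the quantum-classical duality \cite{GZZ,KSS}, which expresses the spectrum of an inhomogeneous chain through a classical many-body system. That system is singular when the chain is homogeneous. We use its bispectral dual instead (see \cite{vMS} for bispectrality), that is, the Pieri rule of van Diejen \cite{vD}, and this dual remains regular.

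There are two sections. Section~\ref{sec:alg} defines the process and a straightening algebra, and proves the spectral theorem (Theorem~\ref{thm:main}). Section~\ref{sec:app} draws its combinatorial consequences:
\begin{itemize}
\item a sum over trees for all joint cumulants of the currents;
\item a system of $N$ quadratic equations for the current of the PASEP;
\item two symmetries of the spectrum.
\end{itemize}

\section{Exclusion processes and straightening algebras}
\label{sec:alg}

\subsection{The multi-species process}

Throughout the paper $N\ge2$, and $\br{u}$ stands for $u+u^{-1}$. The rates satisfy $\alpha,\beta,q>0$, $\gamma,\delta\ge0$ and $q\ne1$. We denote by $W$ the group of signed permutations of size $N$.

\begin{defi}
A {\em content} is a sequence of integers $c_1\ge\dots\ge c_N\ge c_{N+1}=0$. The process of content $c$ is the continuous-time Markov chain on the orbit $\Omega_c=W\cdot(c_1,\dots,c_N)$ with the following transitions, where $k\ge1$:
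\begin{itemize}
\item two adjacent letters $a\,b$ become $b\,a$, at rate $1$ if $a>b$ and at rate $q$ if $a<b$;
\item the first letter changes from $-k$ to $k$ at rate $\alpha$, and from $k$ to $-k$ at rate $\gamma$;
\item the last letter changes from $k$ to $-k$ at rate $\beta$, and from $-k$ to $k$ at rate $\delta$.
\end{itemize}
\end{defi}

This is the model of \cite{CGGW}. The content $(1^N)$ gives the PASEP, and $(1^{N-r},0^r)$ gives the two-species process of \cite{CMW}.

The generator acts on column vectors. We write it as $L=L_0+L_1+\dots+L_N$, where $L_0$ and $L_N$ come from the left and right ends, and $L_i$ comes from the sites $i,i+1$. To count currents, we choose nonzero numbers $\xi_k$, with $\xi_0=1$. In the off-diagonal entries of $L_0$ that change the sign of the species $k$, we replace $\alpha$ by $\alpha\xi_k$ and $\gamma$ by $\gamma/\xi_k$. From now on $L_0$ and $L$ denote these {\em tilted} matrices.

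Let $J_k(t)$ be the net number of changes $-k\to k$ at the left end up to time $t$. The chain is irreducible, so for positive $\xi$ the limit
$$E(\xi)=\lim_{t\to\infty}\frac1t\log\mathbb E\Big[\prod_k\xi_k^{J_k(t)}\Big]$$
is the eigenvalue of $L$ with greatest real part. The {\em joint cumulants} of the currents are the derivatives of $E$ at $\xi=1$ in the variables $\log\xi_k$.

We define $t_0,t_1,t_2,t_3$ by
\begin{equation}\label{eq:t}
\begin{aligned}
\beta(1-t_0u)(1-t_1u)&=\beta+(1-q-\beta+\delta)u-\delta u^2,\\
\alpha(1-t_2u)(1-t_3u)&=\alpha+(1-q-\alpha+\gamma)u-\gamma u^2,
\end{aligned}
\end{equation}
and we set
$$B=t_0t_1t_2t_3=\frac{\gamma\delta}{\alpha\beta},\qquad \zeta_j=\frac{q^{N-j}}{\xi_{c_j}},\qquad
\Theta=\alpha+\beta+\gamma+\delta+(N-1)(1+q).$$
From \eqref{eq:t} we get
\begin{equation}\label{eq:rates}
\alpha\beta=\frac{(1-q)^2}{\prod_l(1-t_l)},\qquad
\alpha+\beta+\gamma+\delta=(1-q)\Big(2+\sum_l\frac{t_l}{1-t_l}\Big).
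\end{equation}
The parameters are {\em regular} if $t_0\ne0$, the $\zeta_j$ are distinct, and $B\zeta_j\zeta_k\ne1$ for all $j,k$. At $\xi=1$ this means that $t_0\neq0$ and that $\alpha\beta\ne\gamma\delta q^i$ for $0\le i\le 2N-2$.

\subsection{The straightening algebra}

Let $R^+$ be the set of vectors $e_j$ and $e_j\pm e_k$ ($j<k$) in $\Z^N$. Its simple roots are $\rho_j=e_j-e_{j+1}$, with $e_{N+1}=0$. The dominant chamber $C$ is spanned by the vectors $\varpi_k=e_1+\dots+e_k$. For $\eps\in\{0,\pm1\}^N$, we put $K(\eps)=\{j:\eps_j=0\}$ and $|\eps|=N-|K(\eps)|$.

We need the functions $[\zeta]=B\zeta+1/\zeta$, $d(u)=(1-qu)(1-u/q)/(1-u)^2$, and
$$g^+(\zeta)=\frac{(1-B\zeta)\prod_{l=1}^3(1-t_0t_l\zeta)}{t_0\,(1-B\zeta^2)^2},\qquad
g^-(\zeta)=\frac{t_0\,(1-\zeta)\prod_{1\le l<l'\le3}(1-t_lt_{l'}\zeta)}{(1-B\zeta^2)^2}.$$

\begin{defi}\label{def:weights}
The {\em weights} $d_\rho=d_{-\rho}$ of the roots are
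$$d_{e_j}=g^+(\zeta_j)\,g^-(\zeta_j),\qquad d_{e_j-e_k}=d(\zeta_j/\zeta_k),\qquad d_{e_j+e_k}=d(B\zeta_j\zeta_k).$$
For $K\subset\{1,\dots,N\}$ and $0\le n\le|K|$, we set
$$U_{K,n}=(-1)^n\sum_{\substack{I\subset K,\ |I|=n\\ \eta\in\{\pm1\}^I}}\
\prod_{j\in I}g^{\eta_j}(\zeta_j)\prod_{\substack{j,k\in I\\ j<k}}d_{\eta_je_j+\eta_ke_k}
\prod_{\substack{j\in I\\ k\in K\setminus I}}\frac{[q^{\eta_j}\zeta_j]-[\zeta_k]}{[\zeta_j]-[\zeta_k]},$$
$$U_K(X)=\sum_{n=0}^{|K|}U_{K,n}\prod_{i=0}^{|K|-n-1}\big(\br{q^it_0}-X\big).$$
\end{defi}

Observe that $d_{\rho_j}=0$ as soon as $\xi_{c_j}=\xi_{c_{j+1}}$. To the content $c$ we attach the cone
$$\Lambda_c=\{\nu\in\Z^N:\ \rho_j\cdot\nu\ge0\text{ whenever }c_j=c_{j+1}\},$$
and the finite set $\Lambda_c^1=\Lambda_c\cap\{0,\pm1\}^N$.

\begin{defi}\label{def:alg}
The {\em straightening algebra} $\A_c$ is the commutative algebra with basis $(m_\nu)_{\nu\in\Lambda_c}$, unit $m_0$, and product
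\begin{equation}\label{eq:prod}
m_\nu\,m_{\nu'}=m_{\nu+\nu'}\prod_{\rho\in R^+}d_\rho^{\,(|\rho\cdot\nu|+|\rho\cdot\nu'|-|\rho\cdot(\nu+\nu')|)/2}.
\end{equation}
Put $\Pi(X)=\sum_{\eps\in\Lambda_c^1}U_{K(\eps)}(X)\,m_\eps$. The algebra $\B_c$ is the quotient of $\A_c$ by the $N$ linear relations obtained by comparing coefficients in
\begin{equation}\label{eq:lin}
\Pi(X)=(2-X)^N.
\end{equation}
We also consider the element
\begin{equation}\label{eq:E}
\begin{gathered}
\E=-\frac\Theta2+\sum_{\eps\in\Lambda_c^1}h_\eps\,m_\eps,\\
h_\eps=\frac{(-q)^{N-1}\,U_{K(\eps)}(2)}{2(1-q)^{2N-1}}\sum_{j=1}^N\eps_j\Big(\frac{\alpha\beta}{\zeta_j}-\gamma\delta\,\zeta_j\Big).
\end{gathered}
\end{equation}
\end{defi}

The exponents in \eqref{eq:prod} are nonnegative integers, and they all vanish exactly when $\nu$ and $\nu'$ lie in a common closed chamber. Thus $\A_c$ is generated by the $m_\eps$ with $\eps\in\Lambda_c^1$, subject to quadratic relations: any product $m_\eps m_{\eps'}$ is rewritten as a multiple of a product taken within one chamber. Products of the form \eqref{eq:prod} also occur for abelian Coulomb branches \cite{BFN}.

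\begin{thm}\label{thm:main}
For every content $c$ and all regular parameters, the algebra $\B_c$ has dimension $|\Omega_c|$. The characteristic polynomial of $L$ equals the characteristic polynomial of the multiplication by $\E$ in $\B_c$.
\end{thm}

In other words, the eigenvalues of $L$ are the values of \eqref{eq:E} at the solutions of \eqref{eq:prod} and \eqref{eq:lin}, and multiplicities agree. For positive $\xi$, the function $E(\xi)$ is the value with greatest real part. The generator itself, $\xi=1$, is included. The rest of this section is the proof.

We first count the solutions. Let $W^c$ be the set of $w\in W$ such that $w\rho_j\in R^+$ whenever $c_j=c_{j+1}$. These are the minimal coset representatives for the stabilizer of $c$, so $|W^c|=|\Omega_c|$. The cone $\Lambda_c$ is the union of the chambers $w^{-1}C$ with $w\in W^c$. We write
$$\Pi(X)=\sum_{r=0}^NH_r\prod_{i=0}^{N-r-1}\big(\br{q^it_0}-X\big),\qquad
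H_r=\sum_{\eps\in\Lambda_c^1,\ |\eps|\le r}U_{K(\eps),\,r-|\eps|}\,m_\eps .$$

\begin{lem}\label{lem:free}
Let $\A_c$ be defined over a commutative ring $\O$ containing the $d_\rho$ and the $U_{K,n}$. Then $H_1,\dots,H_N$ are algebraically independent, and $\A_c$ is a free module of rank $|\Omega_c|$ over $\O[H_1,\dots,H_N]$. It has a basis of elements $m_\nu$ that does not depend on $\O$.
\end{lem}

\begin{proof}
We filter $\A_c$ by $\|\nu\|=\sum_{\rho\in R^+}|\rho\cdot\nu|$. In the associated graded ring, $m_\nu m_{\nu'}$ equals $m_{\nu+\nu'}$ if $\nu,\nu'$ lie in a common chamber, and $0$ otherwise. This ring is therefore the face ring of the part of the Coxeter complex formed by the chambers $w^{-1}C$, $w\in W^c$. Its vertices are the nonzero $\eps\in\Lambda_c^1$, and we give $\eps$ the color $|\eps|$. For $|\eps|=r$ we have $\|\eps\|=r(2N-r)$, which increases with $r\le N$. So the leading term of $H_r$ is the sum of the vertices of color $r$.

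We now argue as Garsia and Stanton \cite{GS}. Our chambers form a lower ideal of the weak order, so listing them by increasing length gives a shelling \cite{Bj}. When a chamber is added, the new monomials are the products of one fixed monomial by arbitrary monomials in the $N$ vertices of that chamber. Modulo the later chambers, the sum of the vertices of color $r$ acts on the new monomials as the vertex of color $r$ of the chamber. Hence the fixed monomials, one for each chamber, form a basis of the graded ring over the polynomial ring in these $N$ sums. Such a basis lifts to the filtered ring.
\end{proof}

Lemma~\ref{lem:free} gives $\dim\B_c=|\Omega_c|$. It also shows that both characteristic polynomials in Theorem~\ref{thm:main} are specializations of rational functions of $q$, the $t_l$ and the $\xi_k$, without poles at regular parameters. So until the end of this section, these parameters are indeterminates, and the rates are defined by \eqref{eq:t}.

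\subsection{Koornwinder polynomials}

We fix $\theta=B^{1/2}$, and put $z_j=\theta\zeta_j$ and $z_j^0=\theta q^{N-j}$. The group $W$ permutes and inverts the $z_j$. The inversion of $z_j$ exchanges $g^+(\zeta_j)$ and $g^-(\zeta_j)$, and we have $d(u)=d(1/u)$ and $[\zeta_j]=\theta\br{z_j}$. Therefore
\begin{equation}\label{eq:equiv}
d_{w\rho}(wz)=d_\rho(z),\qquad U_{K(w\eps)}(X;wz)=U_{K(\eps)}(X;z).
\end{equation}
For $\nu\in\Z^N$ we put
$$\kappa_\nu=\prod_{\rho\in R^+}d_\rho^{\,\max(0,-\rho\cdot\nu)}.$$
For any invertible $y_1,\dots,y_N$, the elements $\kappa_\nu y^\nu$ satisfy \eqref{eq:prod}.

Let $p$ be a new indeterminate, and let $(t'_0,t'_1,t'_2,t'_3)=(t_0,t_1,p^{1/2}t_2,p^{1/2}t_3)$. We denote by $P_\lambda(x_1,\dots,x_N)$ the monic Koornwinder polynomial with parameters $t'_l$, where $(p,q)$ play the role of Macdonald's $(q,t)$. To a partition $\lambda$ we attach the point $z_j=z_j^0\,p^{\lambda_j}$. Let $\Delta_i$ be the shift $x_i\mapsto px_i$. We use three known facts.

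\smallskip\noindent{\bf (K1) The difference equation} \cite{Ko}. Let
$$\Phi_i^+=\frac{\prod_l(1-t'_lx_i)}{\theta\,(1-x_i^2)(1-px_i^2)}\prod_{j\ne i}\frac{\br{qx_i}-\br{x_j}}{\br{x_i}-\br{x_j}},$$
and let $\Phi_i^-$ be obtained by inverting $x_i$. Then $P_\lambda$ is an eigenfunction of the operator
$$D=\sum_i\Big(\Phi_i^+(\Delta_i-1)+\Phi_i^-(\Delta_i^{-1}-1)\Big),$$
with eigenvalue $e(z)=\sum_j(\br{z_j}-\br{z_j^0})$.

\smallskip\noindent{\bf (K2) The Pieri rule} \cite{vD,Sa}. If $\rho_j\cdot\lambda\ge2$ for all $j$, then
\begin{equation}\label{eq:pieri}
\prod_i\big(\br{x_i}-X\big)\,P_\lambda=\sum_{\eps\in\{0,\pm1\}^N}C_\eps(X)\,P_{\lambda+\eps}.
\end{equation}
The coefficient $C_\eps(X)$ is rational in $z$ and $p^{1/2}$. It is regular at $p=1$, where it equals $\kappa_\eps U_{K(\eps)}(X)$.

This is read from the formulas in \cite[Sections 2.2 and 4]{vDE}, as follows. Expand the product in \eqref{eq:pieri} on the basis $\prod_{i<N-r}(\br{q^it_0}-X)$. The Pieri coefficient for the term of index $r$ is given there as a product of three factors: a factor $V$, a factor $U$, and a ratio of principal evaluations. Put $v_{\pm e_j}=g^\pm(\zeta_j)$, and $v_\rho=q^{-1/2}(1-qz^\rho)/(1-z^\rho)$ for the other roots, so that $d_\rho=v_\rho v_{-\rho}$. At $p=1$ the three factors become
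$$\prod_{\rho\in\pm R^+}v_\rho^{\max(0,\rho\cdot\eps)},\qquad U_{K(\eps),\,r-|\eps|},\qquad\prod_{\rho\in R^+}v_\rho^{-\rho\cdot\eps},$$
and the first and third multiply to $\kappa_\eps$.

\smallskip\noindent{\bf (K3) The Hecke algebra} \cite{Sa,St}. Let $s_0$ be the substitution $x_1\mapsto p/x_1$, let $s_N$ invert $x_N$, and let $s_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<N$. Put $q_0=\gamma/\alpha$, $q_i=q$, $q_N=\delta/\beta$, and
$$A_0=\frac{(1-t'_2/x_1)(1-t'_3/x_1)}{1-p/x_1^2},\quad A_i=\frac{x_{i+1}-qx_i}{x_{i+1}-x_i},\quad A_N=\frac{(1-t_0x_N)(1-t_1x_N)}{1-x_N^2}.$$
Noumi's operators $T_i=q_i+A_i(s_i-1)$ satisfy $(T_i-q_i)(T_i+1)=0$ and represent the affine Hecke algebra $\H$ of type $C$. The elements
$$\mathsf Y_i=(z_i^0)^{-1}\,T_i\cdots T_{N-1}T_NT_{N-1}\cdots T_1T_0\,T_1^{-1}\cdots T_{i-1}^{-1}$$
commute, and $\H$ is free of rank $|W|$ over the Laurent polynomials in the $\mathsf Y_i$.

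Let $\mu=w\lambda$, with $w$ of minimal length. The nonsymmetric Koornwinder polynomial of index $\mu$ is an eigenvector of each $\mathsf Y_i$, with eigenvalue $(wz)_i$. It is the sum of $x^\mu$ and of monomials that belong to a lower $W$-orbit, or to the same orbit and are lower in dominance order. The span $M_\lambda$ of these polynomials, for $\mu\in W\lambda$, is an irreducible $\H$-module. Its $W$-invariant elements are the multiples of $P_\lambda$.

\smallskip
We now relate $M_\lambda$ to the process. For $0<i<N$, put $R_i(u)=1+\frac{1-u}{1-qu}L_i$, and put
$$R_0(u)=1+\frac{(1-pu^2)\,L_0}{\alpha(1-t'_2u)(1-t'_3u)},\qquad R_N(u)=1+\frac{(1-u^2)\,L_N}{\beta(1-t_0u)(1-t_1u)}.$$
At $p=1$, all these matrices satisfy $R_i(u)R_i(1/u)=1$. If $j_1<\dots<j_{N-1}$ are the indices different from $i$, we define
\begin{multline*}
S_i=R_{i-1}(px_i/x_{i-1})\cdots R_1(px_i/x_1)\;R_0(x_i)\;R_1(x_ix_{j_1})\cdots R_{N-1}(x_ix_{j_{N-1}})\\
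\times R_N(x_i)\;R_{N-1}(x_i/x_N)\cdots R_i(x_i/x_{i+1}).
\end{multline*}
Let $\S$ be the ring of formal series in the monomials $x^{-a}$, where $a$ runs over the nonnegative integer combinations of the simple roots. The entries of $S_i$ expand in $\S$, and we denote the constant term by $S_i^0$. It does not depend on $p$.

We say that a partition $\lambda$ is {\em of type} $c$ if $\rho_j\cdot\lambda=0$ exactly when $c_j=c_{j+1}$. The point $z$ attached to $\lambda$ then corresponds to the tilt $\xi_{c_j}=p^{-\lambda_j}$. These tilts are Zariski dense, a fact that we use repeatedly.

\begin{lem}\label{lem:qkz}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be of type $c$, and $\xi_{c_j}=p^{-\lambda_j}$. There is a basis $F=(F_\tau)_{\tau\in\Omega_c}$ of $M_\lambda$ such that $\sum_\tau F_\tau=P_\lambda$ and $\Delta_iF=S_iF$ for all $i$.
\item For arbitrary tilts and scalars $u_i$, the eigenvalues of $\sum_iu_iS_i^0$ are the numbers $\sum_iu_i(wz)_i/z_i^0$, for $w\in W^c$.
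\item If $c=(N,\dots,2,1)$, the trace of any product of the matrices $L_i$ is a $W$-invariant function of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the exchange relation of \cite{CGGW}; we derive it in our conventions. To $\mu\in W\lambda$ we attach the state $\tau$ obtained by replacing each entry $\pm\lambda_j$ by $\mp c_j$. By triangularity, $M_\lambda$ contains a unique polynomial $F_\tau$ whose terms with exponent in $W\lambda$ reduce to $x^\mu$. Modulo the lower orbits, a direct computation gives:
\begin{itemize}
\item $T_ix^\mu=s_ix^\mu$ if $i\ge1$ and $\rho_i\cdot\mu>0$;
\item $T_0x^\mu=s_0x^\mu=p^{\mu_1}x^{(-\mu_1,\mu_2,\dots,\mu_N)}$ if $\mu_1<0$;
\item $T_ix^\mu=q_ix^\mu$ if $s_i$ fixes $x^\mu$.
\end{itemize}
Together with the quadratic relations, this says that
\begin{equation}\label{eq:TF}
T_iF=\mathsf T_iF,\qquad\text{where }\mathsf T_i=q_i+L_i/r_i,
\end{equation}
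with $r_0=\alpha$, $r_N=\beta$ and $r_i=1$ otherwise. Here $T_i$ acts on each component, and $\mathsf T_i$ is a matrix. Equivalently,
$$s_0F=R_0(1/x_1)F,\qquad s_iF=R_i(x_i/x_{i+1})F,\qquad s_NF=R_N(x_N)F.$$
The columns of $L_1,\dots,L_N$ sum to zero, so $\sum_\tau F_\tau$ is $W$-invariant. It is monic, hence equal to $P_\lambda$. To get $\Delta_iF=S_iF$, we move $x_i$ to the right end, invert it, move it to the left end, apply $s_0$, and move it back to position $i$.

(2) We have $R_i(\infty)=\mathsf T_i/q_i$ for all $i$, and $R_i(0)=q\mathsf T_i^{-1}$ for $0<i<N$. Since \eqref{eq:TF} reverses products, we obtain $S_i^0F=\mathsf Y_iF/z_i^0$. The claim follows from (K3) for the tilts of part (1), and then for all tilts by density.

(3) For $\lambda$ of type $c$, the module $M_\lambda$ is irreducible, has dimension $|W|$, and contains an eigenvector of weight $wz$ for every $w\in W$. So it is isomorphic to the module induced from the character $wz$ of the $\mathsf Y_i$. The trace of an element of $\H$ on an induced module is a Laurent polynomial in the character. We conclude by \eqref{eq:TF} and density.
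\end{proof}

\subsection{The limit $p\to1$}

We introduce the element
$$\G=\sum_{\eps\in\Lambda_c^1}\Big(\sum_j\eps_j\,(z_j-z_j^{-1})\Big)U_{K(\eps)}(2)\,m_\eps$$
of $\A_c$. With $\Phi_i^\pm$ taken at $p=1$, and for invertible scalars or matrices $\ell_1,\dots,\ell_N$, we put
$$\Gamma(\ell)=\sum_i(x_i-x_i^{-1})\prod_{j\ne i}\big(\br{x_j}-2\big)\,\big(\Phi_i^+\ell_i-\Phi_i^-\ell_i^{-1}\big).$$

\begin{prop}\label{prop:limit}
Let $c=(N,\dots,2,1)$, so that the $z_j$ are independent and $\Lambda_c=\Z^N$. There is a series $\sigma\in\S$ without constant term, whose coefficients are rational in $z$, with the following properties. Their denominators are products of monomials and of forms $\sum_jb_j(z_j-z_j^{-1})$ with $b\in\Z^N\setminus\{0\}$. Moreover, if we put
$$\ell_i=\frac{z_i}{z_i^0}\exp\Big(x_i\frac{\partial\sigma}{\partial x_i}\Big),\qquad y_j=x_j\exp\Big(z_j\frac{\partial\sigma}{\partial z_j}\Big),$$
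then:
\begin{enumerate}
\item the morphism $m_\nu\mapsto\kappa_\nu y^\nu$ sends $\Pi(X)$ to $\prod_i(\br{x_i}-X)$, and $\G$ to $\Gamma(\ell)$;
\item at $p=1$ there is a nonzero vector $f$, with entries in $\S$, such that $S_if=\ell_if$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $P_\lambda=x^\lambda e^\psi$, with $\psi=\sum_{a\ne0}\psi_ax^{-a}\in\S$. Then (K1) reads
$$\sum_i\sum_\pm\Phi_i^\pm\Big((z_i/z_i^0)^{\pm1}\exp(\Delta_i^{\pm1}\psi-\psi)-1\Big)=e(z).$$
The constant term of $\Phi_i^\pm$ is $(z_i^0)^{\pm1}$. So the coefficient of $x^{-a}$ expresses
$$\psi_a\sum_i\Big(z_i(p^{-a_i}-1)+z_i^{-1}(p^{a_i}-1)\Big)$$
as a polynomial in the quantities $(p^{\pm b_i}-1)\psi_b$ with $b<a$. Its coefficients are Laurent polynomials in $z$ and $p^{1/2}$. The sum multiplying $\psi_a$ vanishes at $p=1$, with derivative $-\sum_ia_i(z_i-z_i^{-1})\ne0$. By induction, $\psi_a$ is given for generic $\lambda$ by a rational function of $z$ and $p^{1/2}$, and $(p-1)\psi_a$ is regular at $p=1$. We let $\sigma$ be the value of $(p-1)\psi$ at $p=1$. Its denominators are as stated. Coefficient by coefficient, we have at $p=1$
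$$\Delta_i^{\pm1}P_\lambda/P_\lambda\ \longrightarrow\ \ell_i^{\pm1},\qquad P_{\lambda+\eps}/P_\lambda\ \longrightarrow\ y^\eps .$$

(1) Divide \eqref{eq:pieri} by $P_\lambda$. By density, each coefficient of the result is an identity of rational functions of $z$ and $p^{1/2}$. Setting $p=1$ gives the claim on $\Pi(X)$. Next, put $\pi=\prod_i(\br{x_i}-2)$, and apply $D-e(z)$ to \eqref{eq:pieri} at $X=2$. We get
$$\sum_i\sum_\pm\Phi_i^\pm\,(\Delta_i^{\pm1}\pi-\pi)\,\Delta_i^{\pm1}P_\lambda=\sum_\eps\big(e(zp^\eps)-e(z)\big)\,C_\eps(2)\,P_{\lambda+\eps}.$$
Divide by $(p-1)P_\lambda$ and set $p=1$. The left side becomes $\Gamma(\ell)$, and the right side becomes the image of $\G$.

(2) With $F$ as in Lemma~\ref{lem:qkz}, put $f=F/P_\lambda=\sum_af_ax^{-a}$. The vector $f_0$ is the basis vector of the state $(-N,\dots,-1)$, and the entries of $f_a$ sum to zero for $a\ne0$. We have
\begin{equation}\label{eq:f}
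S_if=(\Delta_iP_\lambda/P_\lambda)\,\Delta_if\qquad(1\le i\le N).
\end{equation}
Sum these equations over $i$ and take the coefficient of $x^{-a}$. This expresses
$$\sum_i\big(S_i^0-p^{-a_i}z_i/z_i^0\big)f_a$$
in terms of the $f_b$ with $b<a$, with coefficients regular at $p=1$. By Lemma~\ref{lem:qkz}(2), the matrix $\sum_i(S_i^0-z_i/z_i^0)$ has $0$ as a simple eigenvalue. Its kernel is spanned by $f_0$, so it is injective on the vectors whose entries sum to zero. By Cramer's rule and induction, $f_a$ is given for generic $\lambda$ by a rational function of $z$ and $p^{1/2}$ that is regular at $p=1$. By density \eqref{eq:f} holds identically, and we may set $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From now on $p=1$. Let $c$ be any content, so that $z_j=\theta q^{N-j}/\xi_{c_j}$. Since $\theta$ and $q$ are indeterminates, no form $\sum_jb_j(z_j-z_j^{-1})$ with $b\neq0$ vanishes. So $\sigma$, $\ell$ and $y$ can be evaluated at every point $wz$, and these $|W|$ points are distinct.

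Let $\B_c(x)$ be the quotient of $\A_c$ by the relation $\Pi(X)=\prod_i(\br{x_i}-X)$. Let $\chi(E;x)$ be the characteristic polynomial of $\G$ in $\B_c(x)$. By Lemma~\ref{lem:free}, it is a Laurent polynomial in $x$, and its value at $x=(1,\dots,1)$ is the characteristic polynomial of $\G$ in $\B_c$. We shall prove that
\begin{equation}\label{eq:key}
\chi(E;x)=\prod_{w\in W^c}\big(E-\Gamma(\ell(wz))\big)=\det\big(E-\Gamma(S_1,\dots,S_N)\big),
\end{equation}
and then let $x$ tend to $(1,\dots,1)$.

\smallskip\noindent{\em The algebra.}
For $w\in W^c$ and $\nu\in\Z^N$, put $\varphi_w(m_\nu)=\kappa_{w\nu}(wz)\,y(wz)^{w\nu}$. By \eqref{eq:equiv}, these values satisfy \eqref{eq:prod}.

If $\nu\notin\Lambda_c$, then $\rho_j\cdot\nu<0$ for some $j$ with $c_j=c_{j+1}$. As $w\rho_j\in R^+$, the product $\kappa_{w\nu}(wz)$ contains the factor $d_{w\rho_j}(wz)=d_{\rho_j}(z)=0$. So $\varphi_w$ vanishes outside $\Lambda_c$. By Proposition~\ref{prop:limit}(1) and \eqref{eq:equiv}, it follows that $\varphi_w$ defines a morphism from $\B_c(x)$ to the fraction field of $\S$, and that $\varphi_w(\G)=\Gamma(\ell(wz))$.

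These morphisms are distinct. Indeed, if $\nu$ is interior to $w^{-1}C$, then $\varphi_w(m_\nu)$ has leading term $x^{w\nu}$, whereas $\varphi_{w'}(m_\nu)$ is zero or has leading monomial $x^{w'\nu}$. Their number $|W^c|$ is the dimension of $\B_c(x)$. This proves the first equality in \eqref{eq:key}.

\smallskip\noindent{\em The process.}
With new indeterminates $u_i$, consider
$$Q_c(E,u)=\det\Big(E-\Gamma(S_1,\dots,S_N)-\sum_iu_iS_i\Big).$$
Suppose first that $c=(N,\dots,1)$. By Proposition~\ref{prop:limit}(2), $\Gamma(\ell(z))+\sum_iu_i\ell_i(z)$ is a root of $Q_c$. The matrices $S_i^{\pm1}$ are combinations of products of the $L_j$, with coefficients independent of $z$. So $Q_c$ is $W$-invariant in $z$, by Lemma~\ref{lem:qkz}(3). We thus get $|W|$ roots, which are distinct because the constant term of $\ell_i(wz)$ is $(wz)_i/z_i^0$. Hence
\begin{equation}\label{eq:Q}
Q_{(N,\dots,1)}(E,u)=\prod_{w\in W}\Big(E-\Gamma(\ell(wz))-\sum_iu_i\,\ell_i(wz)\Big).
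\end{equation}

For a general content $c$, give the species $N+1-j$ the tilt $\xi_{c_j}$, and replace each letter $\pm(N+1-j)$ by $\pm c_j$. This map is onto $\Omega_c$, and it intertwines each matrix $L_i$. So $Q_c$ is the product of some of the factors of \eqref{eq:Q}. To identify them, take the part of top degree in $(E,u)$, and then its constant term in $\S$. By Lemma~\ref{lem:qkz}(2), they are the factors with $w\in W^c$. Setting $u=0$ gives the second equality in \eqref{eq:key}.

\smallskip\noindent{\em The homogeneous limit.}
The two ends of \eqref{eq:key} are rational in $x$. We first let $x_1\to1$, keeping the other variables generic. The terms $i\ge2$ of $\Gamma(S_1,\dots,S_N)$ contain the factor $\br{x_1}-2$ and have no pole at $x_1=1$, so they tend to $0$. The term $i=1$ equals
$$\frac{G(x_1)S_1-G(1/x_1)S_1^{-1}}{\theta\,(x_1-x_1^{-1})}\prod_{j\ge2}\frac{\br{x_j}-2}{\br{x_j}-\br{x_1}},$$
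where
$$G(u)=u^{-2}\prod_l(1-t_lu)\prod_{j\ge2}\big(\br{x_j}-\br{qu}\big).$$
At $x_1=1$ we have $S_1=1$, because $R_0(1)=R_N(1)=1$ and $R_i(u)R_i(1/u)=1$. So the limit is $\theta^{-1}(G'(1)+G(1)S_1')$, where $S_1'$ is the derivative of $S_1$ in $x_1$ at $x_1=1$.

This expression is regular at $x_2=\dots=x_N=1$. There, \eqref{eq:t} and \eqref{eq:rates} give
$$S_1'=-\frac{2L}{1-q},\qquad\frac{G'(1)}{G(1)}=-\frac{\Theta}{1-q},\qquad G(1)=\frac{(1-q)^{2N}}{\alpha\beta\,(-q)^{N-1}}.$$
Therefore $\G$ has in $\B_c$ the same characteristic polynomial as the matrix
$$-\frac{G(1)}{\theta(1-q)}\,(\Theta+2L).$$
Finally, $\alpha\beta\theta\,(z_j-z_j^{-1})=\gamma\delta\zeta_j-\alpha\beta/\zeta_j$, so that \eqref{eq:E} reads
$$\E=-\frac\Theta2-\frac{\theta(1-q)}{2G(1)}\,\G .$$
The theorem follows.
\end{proof}

\begin{rem}
The characteristic polynomial of $L$ is continuous in the rates and the tilts. The cases that we excluded, in particular $q=0$ and $q=1$, are thus limits of Theorem~\ref{thm:main}. The case $\gamma=\delta=0$ needs no limit.
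\end{rem}

\section{Combinatorial applications}
\label{sec:app}

In the next two subsections, we assume that the parameters are regular at $\xi=1$.

\subsection{A tree formula for the cumulants}

Let $Z_{N,r}$ be the generating function of the rhombic staircase tableaux of size $(N,r)$ defined in \cite{CMW}. It is a polynomial in $\alpha,\beta,\gamma,\delta,q$ with nonnegative coefficients, and it is positive for our rates. For $r=0$ it is the partition function $Z_N$ of staircase tableaux. For $0\le k\le N$ we put
\begin{equation}\label{eq:Y0}
Y_k^0=\frac{(1-q)^k\,Z_{N,N-k}}{\prod_{i=2N-2k}^{2N-k-1}(\alpha\beta-\gamma\delta q^i)} .
\end{equation}

Let $P_k(X)$ be the value of $U_{\{k+1,\dots,N\}}(X)$ at $\xi=1$. By \cite[Corollary 2]{vDE}, $(-1)^{N-k}P_k$ is the monic Askey--Wilson polynomial of degree $N-k$ in $X$, with parameters $t_l$ and base $q$. The coefficients of the powers of $(2-X)/(1-q)$ on these polynomials are the partition functions of the two-species process (\cite{CW2}, with the normalization of the corrected arXiv version), and they are counted by rhombic staircase tableaux \cite{CMW}. In our notation, these results say that
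\begin{equation}\label{eq:mixed}
(2-X)^N=\sum_{k=0}^NY_k^0\,P_k(X).
\end{equation}

\begin{prop}\label{prop:steady}
Let $\xi=1$. For every content, the equations \eqref{eq:prod} and \eqref{eq:lin} have a solution with $m_{\varpi_k}=Y_k^0$ for all $k$, and $m_\nu=0$ for $\nu\notin C$. At this solution $\E=0$.
\end{prop}

\begin{proof}
At $\xi=1$ all the weights $d_{\rho_j}$ vanish, so $\kappa_\nu=0$ for $\nu\notin C$. Choose $y$ with $y_1\cdots y_k=Y_k^0$ for all $k$. Then $m_\nu=\kappa_\nu y^\nu$ satisfies \eqref{eq:prod}, and \eqref{eq:lin} reduces to \eqref{eq:mixed}. The value of $\E$ at this solution does not depend on $c$. For $c=(0,\dots,0)$ we have $L=0$, so this value is $0$ by Theorem~\ref{thm:main}.
\end{proof}

We now follow this solution when $\xi$ moves. For $\eps\in\Lambda_c^1$, put $a_k(\eps)=\rho_k\cdot\eps$, and define functions $\phi_{k,\eps}$ of $\xi$ by
\begin{equation}\label{eq:phi}
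\big(\kappa_\eps U_{K(\eps)}(X)\big)\big|_{\xi=1}-\kappa_\eps U_{K(\eps)}(X)=\sum_{k=1}^N\phi_{k,\eps}\,P_k(X).
\end{equation}
This is possible because the left side has degree less than $N$. Each $\phi_{k,\eps}$ vanishes at $\xi=1$.

\begin{defi}
A {\em current tree} of content $c$ is a rooted plane tree satisfying the following conditions:
\begin{itemize}
\item every vertex has a label $\eps\in\Lambda_c^1$;
\item every vertex except the root has a color $k\in\{1,\dots,N\}$;
\item the colors of the children of a vertex weakly increase from left to right.
\end{itemize}
Consider a vertex with label $\eps$ that has $n_l$ children of color $l$. Its weight is
$$b\,\prod_{l=1}^N\binom{a_l(\eps)}{n_l}\,(Y_l^0)^{a_l(\eps)-n_l},$$
where $b=h_\eps\kappa_\eps$ for the root, and $b=\phi_{k,\eps}$ for a vertex of color $k$. The upper index of the binomial coefficient may be negative. The weight $\mathrm{wt}(\mathcal T)$ of a tree $\mathcal T$ is the product of the weights of its vertices.
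\end{defi}

\begin{thm}\label{thm:trees}
As power series in the variables $\log\xi_k$,
$$E(\xi)=-\frac\Theta2+\sum_{\mathcal T}\mathrm{wt}(\mathcal T),$$
where the sum runs over the current trees of content $c$. Only the trees with at most $n+1$ vertices contribute to the joint cumulants of order $n$.
\end{thm}

\begin{proof}
For nonzero $Y_1,\dots,Y_N$, the values $m_\nu=\kappa_\nu\prod_lY_l^{\rho_l\cdot\nu}$ satisfy \eqref{eq:prod}. By \eqref{eq:mixed} and \eqref{eq:phi}, they satisfy \eqref{eq:lin} if and only if
\begin{equation}\label{eq:fix}
Y_k=Y_k^0+\sum_{\eps\in\Lambda_c^1}\phi_{k,\eps}\prod_lY_l^{a_l(\eps)}\qquad(1\le k\le N).
\end{equation}
The $\phi_{k,\eps}$ vanish at $\xi=1$, and the $Y_k^0$ are nonzero. So the implicit function theorem gives an analytic solution $Y(\xi)$ with $Y(1)=Y^0$.

By Theorem~\ref{thm:main}, the value of $\E$ at this solution is an eigenvalue of $L$. By Proposition~\ref{prop:steady}, it tends to $0$ as $\xi\to1$. As $0$ is a simple eigenvalue of the generator, this value equals $E(\xi)$ near $\xi=1$.

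Now expand each power $Y_l^{a}$ by the binomial theorem in $Y_l-Y_l^0$, and iterate \eqref{eq:fix}. This shows that $Y_k-Y_k^0$ is the generating function of the subtrees whose top vertex has color $k$. Substituting in \eqref{eq:E} adds the root. Every other vertex carries a factor that vanishes at $\xi=1$, which gives the last statement.
\end{proof}

\begin{cor}\label{cor:den}
Let $\mathcal R$ be the ring generated by the rates, the $t_l$, and the inverses of $\alpha$, $\beta$, $q$, $t_0$, $1-q^i$ $(1\le i<N)$ and $\alpha\beta-\gamma\delta q^i$ $(0\le i\le2N-2)$. Every joint cumulant is the quotient of an element of $\mathcal R$ by a monomial in the $Z_{N,N-k}$ for which $c_k>c_{k+1}$.
\end{cor}

\begin{proof}
The Taylor coefficients of $h_\eps\kappa_\eps$ and of $\phi_{k,\eps}$ lie in $\mathcal R$. If $c_l=c_{l+1}$, then $a_l(\eps)\ge0$. In that case the binomial coefficient vanishes unless $n_l\le a_l(\eps)$, so $Y_l^0$ appears with a nonnegative exponent.
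\end{proof}

\begin{rem}
General perturbation theory only bounds the denominator of a cumulant by a power of the spanning tree polynomial of the state graph, whose degree is $|\Omega_c|-1$. Corollary~\ref{cor:den} replaces it by the partition functions that already normalize the steady state \cite{CGGW}. Current trees are not the trees of \cite{ABD}: the tableaux enter through the weights of the vertices. Another tree expansion was found by Prolhac \cite{Pr} for one species on a ring.
\end{rem}

\subsection{Study of the PASEP}

For $c=(1^N)$, the elements of $\Lambda_c^1$ are the vectors $\eps_{ij}=(1^i,0^{N-i-j},(-1)^j)$. With $Y_0=1$, the system \eqref{eq:fix} becomes a system of $N$ quadratic equations:
\begin{equation}\label{eq:quad}
Y_N\,(2-X)^N=\sum_{i+j\le N}\kappa_{\eps_{ij}}\,U_{\{i+1,\dots,N-j\}}(X)\,Y_i\,Y_{N-j}.
\end{equation}
The proof of Theorem~\ref{thm:trees} and Corollary~\ref{cor:den} give the following statement.

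\begin{prop}
Let $Y(\xi)$ be the analytic solution of \eqref{eq:quad} that takes the values \eqref{eq:Y0} at $\xi=1$. Near $\xi=1$, the cumulant generating function of the current of the PASEP is
$$E(\xi)=-\frac\Theta2+\frac1{Y_N}\sum_{i+j\le N}h_{\eps_{ij}}\,\kappa_{\eps_{ij}}\,Y_i\,Y_{N-j}.$$
Each cumulant is the quotient of an element of $\mathcal R$ by a power of $Z_N$.
\end{prop}

\begin{rem}
For one species, a parametric formula for $E(\xi)$ in terms of contour integrals was obtained in \cite{GLMV,LP}. The formula above is of a different kind, as it is finite and algebraic.
\end{rem}

Let us illustrate Theorem~\ref{thm:main} with $N=2$, $\alpha=\beta=1$, $\gamma=\delta=0$, $q=2$ and $\xi=1$. We take $t_0=t_2=2$ and $t_1=t_3=0$. Then $d_{e_1}=7$, $d_{e_2}=0$, $d_{e_1+e_2}=1$, and
$$U_{\{1\}}=8-X,\qquad U_{\{2\}}=4-X,\qquad U_{\{1,2\}}=X^2-12X+29.$$
Write $a,b,a',b'$ for $m_{(1,0)},m_{(1,1)},m_{(0,-1)},m_{(-1,-1)}$, so that $m_{(1,-1)}=aa'$. The equations are
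$$ba'=bb'=0,\qquad ab'=7a',\qquad a+a'=-8,\qquad4a+8a'+aa'+b+b'=-25,$$
and $\E=-\frac52+a-6a'-\frac12aa'+\frac32(b-b')$.

The solution with $b\ne0$ has $a=-8=-Z_{2,1}$ and $b=7=Z_2$, and it gives $\E=0$. For $b=0$ we find $(a+4)(a^2+8a+14)=0$, which gives $\E=-1$ and $\E=-3\pm\sqrt2$. These are the four eigenvalues of the generator.

\subsection{Symmetries of the spectrum}

\begin{prop}
\leavevmode
\begin{enumerate}
\item For every content and every tilt, the characteristic polynomial of $L$ is a symmetric function of $t_0,t_1,t_2,t_3$.
\item If $c=(N,\dots,2,1)$, the spectrum of $L$ is invariant under $E\mapsto-\Theta-E$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to treat regular parameters. By Definition~\ref{def:weights} and \eqref{eq:rates}, the algebra $\B_c$ and the element $\E$ are symmetric in $t_1,t_2,t_3$. By \eqref{eq:t}, the matrix $L$ is symmetric in $t_0,t_1$. These permutations generate the whole symmetric group, which proves (1).

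In case (2) we have $\Lambda_c=\Z^N$. The map $m_\nu\mapsto m_{-\nu}$ preserves \eqref{eq:prod} and \eqref{eq:lin}, and it sends $\E$ to $-\Theta-\E$.
\end{proof}

\begin{rem}
Statement (1) allows a root of the left boundary to be exchanged with a root of the right boundary. This changes the process, but neither its spectrum nor the joint cumulants of its currents. For the PASEP, the symmetry can be seen in the Bethe equations of \cite{dGE}.
\end{rem}

\bigskip
\noindent
{\bf\large Remaining questions.}
Our results are exact for every $N$, and we have not studied their behavior as $N\to\infty$. Moreover, the weights of current trees have signs. It would be desirable to combine them with the insertion algorithm of \cite{ABD}, in order to obtain a formula without cancellation, at least for the covariances.

\end{document}
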